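\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\sf Effort Discrimination without Semi-Symmetry:\\ The Exact Range of Neutrality and of the Curvature Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun, Xu and Zhou (2023) compare uniform and discriminatory effort on semi-symmetric conflict networks. They find that the curvature of the contest technology ranks efforts and payoffs, and that Tullock technology is neutral. We drop semi-symmetry and determine where these conclusions hold. With prizes determined by battle size, their effort comparison holds on exactly three families of connected structures: their own and two asymmetric ones. With arbitrary prizes, we characterize the networks on which a Tullock technology is neutral for every convex cost, and those on which curvature ranks payoffs. Finally, we find all combinations of structure, technology and cost that are effort neutral for every prize profile. They include all regular graphs with Tullock technology and quadratic cost, where discrimination leaves total efforts unchanged but reverses the odds in every battle.
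\end{abstract}

\section{Introduction}
\label{sec:intro}

A firm that competes in several markets, or a state with several rivals, may or may not be able to tailor its effort to each contest. A conflict network records who fights in which battle. Under discriminatory effort (DE) a player chooses a separate effort for each of her battles. Under uniform effort (UE) she must use one level in all of them.

\citet{SXZ} compare the two regimes for logit contests with production function $f$. Their main theorem is a rule based on $h=f/f'$. Every player's total effort is weakly lower under DE if $h$ is convex, weakly higher if $h$ is concave, and unchanged in the Tullock case, where $h$ is linear. Payoffs are ranked in the opposite order. The theorem assumes semi-symmetry: prizes depend only on battle size, and all players have the same number of battles of each size. Every battle is then even in both equilibria. They show by an example that neutrality can fail otherwise, which leaves open how far the theorem extends.

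In this paper we replace semi-symmetry by necessary and sufficient conditions. Theorem~\ref{thm:effort} identifies all structures on which the effort comparison holds with size-determined prizes. Besides the known family there are two others. In one, the two equilibria coincide. In the other, the two-tier graphs, battles can be uneven and the equilibria can differ, yet curvature still ranks the effort of every player. Theorem~\ref{thm:payoff} allows arbitrary prizes and identifies all networks on which the payoff comparison holds.

Both results rest on Theorem~\ref{thm:neutral}, which classifies neutral networks. For any fixed Tullock exponent, effort neutrality for all costs is equivalent to payoff neutrality for all costs, and both hold on exactly three explicit classes of networks. Theorem~\ref{thm:prizes} instead fixes an arbitrary technology and cost, and asks for neutrality at all prizes. If there are at least two battles, this forces Tullock technology, together with either battles that involve everyone or a regular graph with quadratic cost.

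The framework is that of \citet{XZZ}, who establish existence and uniqueness of equilibrium on general networks. \citet{FO} study bilateral conflicts with battle-specific efforts on regular, star and complete bipartite graphs, and \citet{CG} introduce asymmetric strengths into that model. \citet{MR} study players who use a single effort in all their contests. The function $h$ also governs the effect of splitting a contest in \citet{FL}. \citet{DGZ} obtain a different invariance result, for two players with a common network of spillovers between battlefields. To our knowledge, the theorem of \citet{SXZ} has not previously been extended beyond semi-symmetric networks.

Section~\ref{sec:example} gives an example and Section~\ref{sec:model} the model. Section~\ref{sec:eqm} states the comparison results. Section~\ref{sec:neutrality} treats neutrality and describes what remains open. The proofs are in Appendix~\ref{sec:appendix}.

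\section{A motivating example}
\label{sec:example}

Three hubs fight one another in pairs. Each hub has two satellites, who fight her and each other. There are nine players and twelve bilateral battles, each with prize $4$. A hub has four battles and a satellite has two, so the network is not semi-symmetric.

Let $f(x)=x$, and let total effort $X$ cost $X^2/2$. Put $\sigma=12\sqrt2-16$. In both regimes a player with $d$ battles has total effort $X=\sqrt{d(1+\sigma)/2}$. Under DE she spends $1/X$ against each opponent of her own type and $\sigma/X$ against each opponent of the other type.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c||cc|c|c}
 & DE, own type & DE, other type & UE & Total in either regime\\\hline
Satellite & 0.7124 & 0.6914 & 0.7019 & 1.4038\\
Hub & 0.5037 & 0.4889 & 0.4963 & 1.9852
\end{tabular}
\end{center}

In both regimes a satellite beats her hub with probability $2-\sqrt2$. Neutrality survives because every player fights the same fraction of her battles, one half, against the other type. Our results show that on this network the curvature of $h$ ranks total efforts for every convex cost, although it does not always rank payoffs. They also show that if any one battle is deleted, neutrality fails for some convex cost.

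\section{Model}
\label{sec:model}

\paragraph{Players and battles} There are finite sets $\cN=\{1,\dots,N\}$ of players and $\cT$ of battles. Battle $t$ has participants $\cN^t$, size $n^t=|\cN^t|\ge2$ and prize $v^t>0$. Different battles may have the same participants. Player $i$ takes part in the battles $\cT_i$, and $d_i=|\cT_i|\ge1$ is her \emph{degree}. The family $(\cN^t)$ is the \emph{structure}, and a structure with prizes is a \emph{network}. We assume throughout that the structure is connected. Otherwise the results apply to each component.

\paragraph{Conflict technology} Participant $i$ wins battle $t$ with probability $f(x_i^t)/\sum_{j\in\cN^t}f(x_j^t)$, or $1/n^t$ if all efforts in the battle are zero. The function $f$ is continuous on $\bR_+$, with $f(0)=0$ and $f'>0\ge f''$ on $(0,\infty)$. Put $h=f/f'$ and $h(0)=0$. Since $h'=1-ff''/(f')^2\ge1$, the function $h$ is an increasing bijection of $\bR_+$. Its inverse $g$ satisfies $0<g'\le1$. The technology is \emph{Tullock} if $h(x)=x/r$ with $r\in(0,1]$, that is, if $f$ is a multiple of $x^r$.

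\paragraph{Cost and payoff} The payoff $\Pi_i$ equals expected winnings $R_i$ minus $C(X_i)$, where $X_i=\sum_{t\in\cT_i}x_i^t$. A cost function $C$ is always twice continuously differentiable, strictly increasing and convex.

\paragraph{UE and DE} Under UE each player must choose the same effort in all her battles. We write $x_i^t,p_i^t,X_i^*,\Pi_i^*$ for the equilibrium efforts, winning probabilities, totals and payoffs under DE. Under UE we write $y_i,q_i^t,X_i^u=d_iy_i,\Pi_i^u$.

\paragraph{Classes of networks} The \emph{weight} of battle $t$ and the \emph{stake} of player $i$ are
\[
w_t=v^t\,\frac{n^t-1}{(n^t)^2},\qquad W_i=\sum_{t\in\cT_i}w_t .
\]
A battle is \emph{mixed} if its participants do not all have the same degree. A network is \emph{proportional} if $W_i/d_i$ has the same value $\bar w$ for all players.

\begin{defn}
A proportional network is
\begin{enumerate}[label=(\alph*)]
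\item \emph{balanced} if all degrees are equal;
\item \emph{replicated} if the degrees are not all equal, and the list of the participants' degrees, with multiplicities, is the same in every battle;
\item \emph{two-tier} if exactly two degrees occur, every mixed battle is bilateral, and there is $\pi\in(0,1)$ such that mixed battles make up the fraction $\pi$ of every player's stake.
\end{enumerate}
A network is \emph{weight-symmetric} if all players have the same list of weights $(w_t)_{t\in\cT_i}$, up to order.
\end{defn}

Semi-symmetric networks are weight-symmetric, and weight-symmetric networks are balanced. A star with at least two leaves and equal prizes is replicated. The network of Section~\ref{sec:example} is two-tier with $\pi=1/2$.

\section{Equilibrium analysis}
\label{sec:eqm}

Write $\lambda_i$ for player $i$'s marginal cost in the equilibrium under discussion. Existence and uniqueness in the next proposition are due to \citet{XZZ}. We include a short proof because we also need them for some auxiliary games.

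\begin{prop}
\label{prop:eqm}
Each regime has a unique pure-strategy Nash equilibrium. It satisfies
\begin{align}
\lambda_i\,h(x_i^t)&=v^tp_i^t(1-p_i^t) &&\text{under DE},\label{eq:D}\\
\lambda_i\,d_i\,h(y_i)&=\sum_{t\in\cT_i}v^tq_i^t(1-q_i^t) &&\text{under UE}.\label{eq:U}
\end{align}
A strictly positive profile that satisfies these conditions is the equilibrium. Under DE, if $i,j\in\cN^t$ and $\lambda_i\ge\lambda_j$, then $x_i^t\le x_j^t$.
\end{prop}

\begin{defn}
A network obeys the \emph{effort rule} if, for all $f$, $C$ and $i$, we have $X_i^*\le X_i^u$ when $h$ is convex and $X_i^*\ge X_i^u$ when $h$ is concave. It obeys the \emph{payoff rule} if, for all $f$, $C$ and $i$, we have $\Pi_i^*\ge\Pi_i^u$ when $h$ is convex and $\Pi_i^*\le\Pi_i^u$ when $h$ is concave.
\end{defn}

Theorem 1 of \citet{SXZ} says that semi-symmetric networks obey the effort rule. To state its exact range, partition the battles into \emph{categories}, each consisting of battles of one size, and let prizes depend only on the category. Their model has one category for each size.

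\begin{thm}
\label{thm:effort}
Fix a structure and its categories. The effort rule holds for every category-determined prize profile if and only if one of the following is true.
\begin{enumerate}[label=(\alph*)]
\item For each category, all players have the same number of battles in that category.
\item There is one category, and the structure with equal prizes is replicated.
\item There is one category, and the structure with equal prizes is two-tier.
\end{enumerate}
\end{thm}

When the categories are the sizes, (a) is the hypothesis of \citet{SXZ}. That hypothesis is therefore necessary as soon as two battle sizes occur. In case (c) Jensen's inequality is not enough, because discrimination also changes the odds between the tiers. The proof shows that the odds always move in the direction that reinforces Jensen's inequality.

For payoffs we obtain a classification for each individual prize profile.

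\begin{thm}
\label{thm:payoff}
A network with arbitrary prizes obeys the payoff rule if and only if it is weight-symmetric, or replicated with equal prizes. Every such network also obeys the effort rule.
\end{thm}

The payoff rule is more demanding for the following reason. When marginal cost rises steeply, total efforts barely move and the game is nearly constant-sum. Any shift in expected winnings then helps one player and hurts another.

The convex half of the effort rule extends further, and the curvature condition itself cannot be weakened.

\begin{prop}
\label{prop:half}
\begin{enumerate}[label=(\roman*)]
\item Suppose all degrees are equal. Then $X_i^*\le X_i^u$ for all $i$, all $C$ and all $f$ with convex $h$ if and only if the network is balanced.
\item Fix $f$, $C$ and a structure as in Theorem~\ref{thm:effort}(a) with at least two categories. Then $X_i^*\le X_i^u$ (resp.\ $\ge$) for all category-determined prizes if and only if $h$ is convex (resp.\ concave).
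\end{enumerate}
\end{prop}

In part (i) the DE equilibrium need not be symmetric. The necessity in part (ii) is asserted by \citet{SXZ}, who prove a converse for the linear case. Our proof uses their device of choosing prizes to implement given efforts.

\section{Neutrality and discussion}
\label{sec:neutrality}

\subsection{Neutrality}

We first fix the network and let the cost function vary.

\begin{thm}
\label{thm:neutral}
Fix $r\in(0,1]$ and let $f(x)=x^r$. For a network with arbitrary prizes, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X_i^*=X_i^u$ for every player and every cost function.
\item $\Pi_i^*=\Pi_i^u$ for every player and every cost function.
\item The network is balanced, replicated or two-tier.
\end{enumerate}
In that case all winning probabilities are also the same in the two regimes.
\end{thm}

In particular, neutrality for one exponent implies neutrality for all exponents. The main work is to derive (iii). A common cost function can assign different marginal costs to players with different totals. Neutrality therefore persists along a whole linear space of changes in log marginal costs. Expanding around equal marginal costs gives proportionality at order zero. The first order restricts battles with three or more participants, and the third order restricts bilateral battles.

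Next we fix the technology and the cost and let the prizes vary.

\begin{thm}
\label{thm:prizes}
Fix a structure with at least two battles, a cost function $C$, and a production function with $f''$ continuous. Then $X_i^*=X_i^u$ for every player and every prize profile if and only if $f$ is Tullock and one of the following is true.
\begin{enumerate}[label=(\alph*)]
\item Every battle involves all players.
\item All battles are bilateral, all degrees are equal, and $C'(X)=cX$ for some $c>0$.
\end{enumerate}
In case (b), $q_i^t=1-p_i^t$ in every battle.
\end{thm}

In case (b), a player with a larger total is the favorite under UE. Under DE she has the higher marginal cost and is the underdog. With quadratic cost the two odds are exact reciprocals, so $p(1-p)$ is the same in both regimes.

Theorem~\ref{thm:prizes} complements Theorem 2 of \citet{SXZ}. They derive the Tullock form on semi-symmetric networks from size-determined prizes, allowing size-dependent technologies. We allow every structure and use battle-specific prizes.

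\subsection{Discussion}

\paragraph{The effort rule at a single prize profile} Theorems~\ref{thm:payoff} and \ref{thm:neutral} classify individual networks, whereas Theorem~\ref{thm:effort} concerns all category-determined prizes at once. For the effort rule at one fixed profile of unequal prizes, our answer is incomplete. By Theorem~\ref{thm:neutral} only three classes need to be considered.
\begin{itemize}
\item A replicated network obeys the rule if and only if its prizes are equal (Lemmas~\ref{lem:reduced} and \ref{lem:fail}).
\item A two-tier network obeys it if all weights are equal. It violates it if the weights are unequal and some mixed battle has maximal weight (Lemmas~\ref{lem:twotier} and \ref{lem:fail}).
\item A balanced network always obeys the convex half. It obeys the concave half if it is weight-symmetric, but not in general, as the next example shows.
\end{itemize}
We have no criterion for the remaining two-tier and balanced networks.

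\begin{example}
There are three players, and each pair fights twice. The four battles of player 1 have weight $2$, and the other two have weights $1$ and $3$. This network is balanced. Let $h$ be strictly concave and $C''>0$. Under UE everyone chooses $y$ with $C'(4y)h(y)=2$. Suppose $X_1^*\ge4y$. By \eqref{eq:D} we have $\lambda_1h(x_1^t)\le2$, so $x_1^t=y$ for all $t\in\cT_1$ and these battles are even. All players then have the same marginal cost $\lambda$, and hence the same total. But strict convexity of $g$ gives
\[
X_2^*=2g(2/\lambda)+g(1/\lambda)+g(3/\lambda)>4g(2/\lambda)=X_1^* .
\]
This contradiction shows that $X_1^*<X_1^u$.
\end{example}

\appendix
\section{Appendix}
\label{sec:appendix}

We prove Theorem~\ref{thm:neutral} before Theorems~\ref{thm:effort} and \ref{thm:payoff}, which use it.

\subsection{Proofs of Propositions~\ref{prop:eqm} and \ref{prop:half}}

\begin{proof}[Proof of Proposition~\ref{prop:eqm}]
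We allow player-specific cost functions $C_i$. For existence and uniqueness we even allow costs $C_i(\sum_t\alpha_i^tx_i^t)$ with $\alpha_i^t>0$. Each payoff is concave in the player's own strategy. Call a player \emph{active} in a battle if her effort there is positive.

\emph{Existence.} Replace $f$ by $f+\eps$. Payoffs become continuous and remain concave, and efforts above a bound independent of $\eps$ are dominated. So an equilibrium exists. Take a convergent sequence of equilibria as $\eps\downarrow0$.

Suppose all limit efforts in some battle were zero. Along a subsequence, some participant wins it with probability at most $1/2$. Adding a small $\delta$ to all her efforts raises that probability to $1-o(1)$, lowers none of her other probabilities, and costs $O(\delta)$. This is a contradiction. Hence payoffs converge, both at the equilibria and at strictly positive deviations. Any other deviation earns at most the limit of what nearby strictly positive deviations earn. So the limit is an equilibrium.

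\emph{Uniqueness.} The same deviation shows that, in any equilibrium, every battle has an active player. Since effort is costly, every battle has two active players under DE, and every active player has an active opponent under UE.

Use the variables $z_i^t=f(x_i^t)$, in which costs are convex, and put $Z^t=\sum_iz_i^t$. Marginal winnings are $v^t(1-p_i^t)/Z^t$. Let $z$ and $\tilde z$ be two equilibria of the same regime. Adding each player's optimality conditions in the direction of her other equilibrium strategy gives
\begin{align*}
0&\le\sum_tv^t\sum_{i\in\cN^t}(z_i^t-\tilde z_i^t)\Bigl(\frac{1-p_i^t}{Z^t}-\frac{1-\tilde p_i^t}{\tilde Z^t}\Bigr)\\
&=-\sum_tv^t\Bigl[\,|p^t-\tilde p^t|^2+\Bigl(\frac{Z^t}{\tilde Z^t}+\frac{\tilde Z^t}{Z^t}-2\Bigr)(1-p^t\cdot\tilde p^t)\Bigr].
\end{align*}
So $p^t=\tilde p^t$ in every battle, and $Z^t=\tilde Z^t$ in every battle with two active players. In either regime this gives $z=\tilde z$.

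\emph{The remaining claims.} Equations \eqref{eq:D} and \eqref{eq:U} are the first-order conditions at positive efforts, and both sides vanish at zero effort. They are sufficient at positive profiles by concavity. Finally, marginal winnings per unit of effort are $v^tf'(x_i^t)(1-p_i^t)/Z^t$. If $x_i^t>x_j^t$, those of $j$ strictly exceed those of $i$, which equal $\lambda_i$. Hence $\lambda_j>\lambda_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
On a balanced network of degree $d$, put $\phi(x)=C'(dx)h(x)$. This is an increasing bijection of $\bR_+$. By \eqref{eq:U}, every player chooses $y=\phi^{-1}(\bar w)$ under UE.

(i) Let the network be balanced and $h$ convex, and let $i$ have the largest total under DE. Her marginal cost is maximal, so $p_i^t\le1/n^t\le1/2$ in all her battles. By \eqref{eq:D}, $\lambda_ih(x_i^t)\le w_t$. Averaging and applying Jensen's inequality gives $\phi(X_i^*/d)\le\bar w$. Hence every total under DE is at most $dy$.

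Conversely, take $f(x)=x$ and $C(X)=X$. Then $x_i^t=w_t$ and $X_i^*=W_i$. For any probability vectors $q^t$,
\begin{equation}
\label{eq:agg}
\sum_t\sum_{i\in\cN^t}v^tq_i^t(1-q_i^t)=\sum_tv^t(1-|q^t|^2)\le\sum_tv^t\Bigl(1-\frac1{n^t}\Bigr)=\sum_iW_i ,
\end{equation}
with equality only if every $q^t$ is uniform. By \eqref{eq:U} the left side is $\sum_iX_i^u$. So $X^*\le X^u$ forces $X^*=X^u$ and uniform $q^t$. By connectedness all $y_i$ are equal, and hence so are all $W_i$.

(ii) The first part of the argument is that of \citet{SXZ}, and it applies to every weight-symmetric network. The equation $\lambda=C'(\sum_{t\in\cT_i}g(w_t/\lambda))$ does not depend on $i$. It has a solution, since its right side is positive, continuous and nonincreasing in $\lambda$. So $x_i^t=g(w_t/\lambda)$ is the DE equilibrium. Averaging \eqref{eq:D} and comparing with $\phi(y)=\bar w$ gives
\begin{equation}
\label{eq:jensen}
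\operatorname{sign}(X_i^u-X_i^*)=\operatorname{sign}\Bigl(\frac1d\sum_{t\in\cT_i}h(x_i^t)-h\Bigl(\frac{X_i^*}d\Bigr)\Bigr).
\end{equation}
All battles are even in both regimes. Thus \emph{weight-symmetric networks obey both rules}, which proves sufficiency.

For necessity, let $\alpha\in(0,1)$ be the fraction of a player's battles that lie in the first category. Given $z,z'>0$, put $\bar z=\alpha z+(1-\alpha)z'$. Give weight $C'(d\bar z)h(z)$ to the first category and $C'(d\bar z)h(z')$ to the others. The DE efforts are then $z$ and $z'$. By \eqref{eq:jensen}, $X_i^*\le X_i^u$ means $h(\bar z)\le\alpha h(z)+(1-\alpha)h(z')$. A continuous function with this property for all $z,z'$ is convex. The concave case is the same.
\end{proof}

\subsection{Preliminary results}

In a bilateral battle with log-odds $\Delta$ we have $v^tp(1-p)=w_tS(\Delta)$, where
\[
S(\Delta)=\frac{4e^{\Delta}}{(1+e^{\Delta})^2}=1-\frac{\Delta^2}4+O(\Delta^4).
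\]
The function $S$ is even and strictly decreasing on $\bR_+$, and $|(\log S)'|<1$. In particular, $S(\Delta)>e^{-\Delta}$ for $\Delta>0$. Let $L$ be the set of players of minimal degree. In a two-tier network, let $H$ be the other tier.

\begin{lem}
\label{lem:reduced}
Let the network be balanced, replicated or two-tier, and allow the cost function to depend on the player's degree. Then $y_i$ depends only on $d_i$, and it is positive in the two-tier case.
\begin{enumerate}[label=(\roman*)]
\item If $f(x)=x^r$, then $X^*=X^u$ and $p=q$. In the balanced and replicated cases, $x_i^t=(w_t/\bar w)y_i$. In the two-tier case, $x_i^t=rw_t/\lambda_i$ in unmixed battles and $x_i^t=r\sigma w_t/\lambda_i$ in mixed battles, where $\sigma=S(r\log(\lambda_H/\lambda_L))$.
\item Let $f$ be arbitrary and all weights equal. In the replicated case, $x_i^t=y_i$. In the two-tier case, $x_i^t$ is positive and depends only on $d_i$ and on whether $t$ is mixed.
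\end{enumerate}
\end{lem}

\begin{proof}
In the balanced case the claims follow by substitution into \eqref{eq:D} and \eqref{eq:U}.

In the replicated case, consider a single battle of weight $\bar w$ with one player for each entry $d$ of the common list of degrees. That player has cost $C(dy)/d$. By uniqueness, players with the same $d$ choose the same effort. Assign these efforts by degree in the network. Player $i$'s UE payoff function is then $d_i$ times her payoff function in the single battle, so this is the UE equilibrium. The profile $x_i^t=(w_t/\bar w)y_i$ has the same totals. If $f$ is Tullock, or all weights are equal, it also has the same probabilities and marginal winnings as the single battle. By concavity it is the DE equilibrium.

In the two-tier case, consider four players $L,L',H,H'$. The battles $LL'$ and $HH'$ have weight $(1-\pi)\bar w$, and the battles $LH$ and $L'H'$ have weight $\pi\bar w$. A player of tier $c$ who spends $x$ within her tier and $x'$ across tiers pays $C(d_c((1-\pi)x+\pi x'))/d_c$. By uniqueness, both equilibria treat primed and unprimed players alike. All efforts are positive, by the facts on active players in the proof of Proposition~\ref{prop:eqm}. The first-order conditions under DE are \eqref{eq:D} for the network with equal weights, which proves (ii). Those under UE are \eqref{eq:U} for the network with any weights:
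\[
\lambda_ch(y_c)=\bar w(1-\pi+\pi\sigma),\qquad\sigma=S\bigl(\log f(y_L)-\log f(y_H)\bigr).
\]
For $f(x)=x^r$ this gives $y_L/y_H=\lambda_H/\lambda_L$. The profile in (i) therefore has the UE probabilities and the totals $d_cy_c$, and it satisfies \eqref{eq:D}.
\end{proof}

\paragraph{Linearization} Give arrays $\xi=(\xi_i^t)_{t\in\cT,i\in\cN^t}$ the inner product $\langle\xi,\zeta\rangle=\sum_tw_t\sum_i\xi_i^t\zeta_i^t$. Identify $\bR^N$ with the arrays that do not depend on $t$. The orthogonal projection onto $\bR^N$ is $(P\xi)_i=\sum_{t\in\cT_i}w_t\xi_i^t/W_i$. Let $\bar\xi^t$ be the mean of $\xi_i^t$ over $\cN^t$. For $r\in(0,1]$ put
\[
\kappa_t=r\,\frac{n^t-2}{n^t-1}\in[0,1),\qquad\theta_t=\frac{\kappa_t}{1-\kappa_t},\qquad(K\xi)_i^t=\kappa_t(\xi_i^t-\bar\xi^t).
\]
Then $A=I-K$ is symmetric and positive definite, and $(A^{-1}\xi)_i^t=\xi_i^t+\theta_t(\xi_i^t-\bar\xi^t)$. Note that $\theta_t$ is strictly increasing in $n^t$ and vanishes when $n^t=2$.

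Suppose all participants of battle $t$ exert an effort $x$ with $h'(x)=1/r$, and $\log h(x_i^t)$ changes at rate $\xi_i^t$. Then $\log f(x_i^t)$ changes at rate $r\xi_i^t$, and $\log p_i^t$ at rate $r(\xi_i^t-\bar\xi^t)$. Hence $\log[p_i^t(1-p_i^t)]$ changes at rate $(K\xi)_i^t$.

For $a\in\bR^N$, the \emph{linear game} $a$ is the game in which player $i$ has cost $e^{-a_i}X_i$. Let $f(x)=x^r$. At $a=0$ the DE efforts are $rw_t$, and \eqref{eq:D} linearizes to $A\xi=\dot a$. By the implicit function theorem, the DE equilibrium is positive and real analytic on an open ball $U$ around $0$. At $0$ the log totals change at rate $PA^{-1}\dot a$. If the network is proportional, the UE efforts at $a=0$ all equal $r\bar w$. Then \eqref{eq:U} linearizes to $PAb=\dot a$, where $b_i$ is the rate of change of $\log y_i$. Both $PA^{-1}$ and $PA$ are positive definite on $\bR^N$.

\subsection{Proof of Theorem~\ref{thm:neutral}}

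Lemma~\ref{lem:reduced} shows that (iii) implies (i), (ii) and $p=q$.

Assume (ii), and suppose that $X_i^*\ne X_i^u$ for some cost with $C''>0$. Add to $C'$ a small smooth nonnegative bump, supported between these two totals and away from all equilibrium totals. Near her equilibrium strategies, each player's payoff changes by a constant. By concavity both equilibria are unchanged. But $\Pi_i^*-\Pi_i^u$ changes, a contradiction. It therefore suffices to derive (iii) from the assumption that $X^*=X^u$ whenever $C''>0$.

\medskip\noindent
\emph{Step 1: a linear space of neutral games.} Let $X(a)$ be the vector of DE totals in the linear game $a\in U$. Call $a$ \emph{ordered} if $a_i<a_j$ implies $X_i(a)>X_j(a)$. The point $0$ is ordered. Choose an ordered $a^0\in U$ with as many distinct coordinates as possible. Call its level sets \emph{blocks}, and let $E\subseteq\bR^N$ be the space of vectors that are constant on blocks.

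Every $a\in E$ near $a^0$ is ordered and has the same level sets. Moreover $X(a)\in E$. Otherwise, for small $\eps>0$, the point $a-\eps X(a)$ would be ordered, by continuity, and would have more distinct coordinates.

For such $a$, the marginal costs $e^{-a_i}$ are thus a strictly increasing function of the totals $X_i(a)$. Choose $C$ with $C''>0$ and $C'(X_i(a))=e^{-a_i}$ for all $i$. By \eqref{eq:D}, its DE equilibrium is that of the linear game. Neutrality gives $y_i=X_i(a)/d_i$. Hence
\begin{equation}
\label{eq:star}
X(a)\in E,\qquad e^{-a_i}X_i(a)=r\sum_{t\in\cT_i}v^tq_i^t(1-q_i^t)\quad\text{for all }i,
\end{equation}
where $q$ is computed from the efforts $X_j(a)/d_j$. By analyticity, \eqref{eq:star} holds for all $a\in E\cap U$.

\medskip\noindent
\emph{Step 2: order zero.} We have $X_i(0)=rW_i$. Summing \eqref{eq:star} at $a=0$ gives equality in \eqref{eq:agg}. So every $q^t$ is uniform, and the network is proportional. Since $X(0)\in E$, stakes and degrees are constant on blocks. If there is only one block, the network is balanced. Assume from now on that there are at least two.

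\medskip\noindent
\emph{Step 3: order one.} This step is an equality case of the Le Chatelier principle \citep{Sam}. Differentiate at $0$ in a direction $a\in E$, and put $\xi=A^{-1}a$ and $b=P\xi$. By \eqref{eq:star}, $b\in E$ and $PAb=a$. So $\zeta=\xi-b$ satisfies $P\zeta=0$ and $PA\zeta=0$. Consequently
\[
\langle\zeta,A\zeta\rangle=\langle\zeta,a\rangle-\langle A\zeta,b\rangle=0,
\]
and $\zeta=0$. That is,
\begin{equation}
\label{eq:first}
\theta_t(a_i-\bar a^t)=b_i-a_i\qquad\text{for all }t\text{ and all }i\in\cN^t.
\end{equation}
The right side depends only on the block of $i$.

\medskip\noindent
\emph{Step 4: some battle $t$ with $n^t\ge3$ meets two blocks.} Let $\mu_t(B)$ be the fraction of its participants in block $B$. Suppose that battle $t'$ shares a player $i$ with $t$. For each block $B\not\ni i$, equation \eqref{eq:first} with $a=\mathbf 1_B$ gives $\theta_t\mu_t(B)=\theta_{t'}\mu_{t'}(B)$. Thus $\theta_{t'}>0$, and $t'$ meets the same blocks as $t$. By connectedness, every battle has size at least three and meets every block.

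Now take any battle $t$ and any block $B$, and apply \eqref{eq:first} with $a=\mathbf 1_B$ to one participant in $B$ and one in another fixed block. This shows that $\theta_t(1-\mu_t(B))$ and $\theta_t\mu_t(B)$ do not depend on $t$. Hence neither do $n^t$ and $\mu_t(B)$. The network is balanced or replicated.

\medskip\noindent
\emph{Step 5: every battle that meets two blocks is bilateral.} Fix a block $B$. Call a battle \emph{cut} if it has participants both in and outside $B$. Let $\pi_i$ be the fraction of $W_i$ that comes from cut battles. For $a=\tau\mathbf 1_B$ with $\tau$ small, solving \eqref{eq:D} battle by battle gives
\[
e^{-a_i}X_i(a)=rW_iF_i,\qquad F_i=1-\pi_i\bigl(1-S(r\tau)\bigr).
\]
Since $X(a)\in E$, the fraction $\pi_i$ is constant on blocks. Battles of size at least three lie within blocks, so they are even in both regimes. Thus \eqref{eq:star} becomes
\begin{equation}
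\label{eq:third}
\sum_{t:\,\cN^t=\{i,j\}}w_t\Bigl[S\Bigl(r(a_i-a_j)+r\log\frac{F_i}{F_j}\Bigr)-S\bigl(r(a_i-a_j)\bigr)\Bigr]=0,
\end{equation}
where the sum runs over all bilateral battles of $i$.

We have $\log(F_i/F_j)=-(\pi_i-\pi_j)r^2\tau^2/4+O(\tau^4)$. So the bracket is $O(\tau^4)$ for a battle that is not cut. For a cut battle it is $\pm r^4\tau^3(\pi_i-\pi_j)/8+O(\tau^4)$, and the sign depends only on whether $i\in B$. Hence $\sum w_t(\pi_i-\pi_j)=0$, summing over the cut battles of $i$. Multiplying by $\pi_i$ and summing over $i$ gives $\sum_{\text{cut}}w_t(\pi_i-\pi_j)^2=0$. So $\pi_i=\pi_j$ in every cut battle, and the cut terms in \eqref{eq:third} vanish identically. The other terms are nonpositive, so they vanish too, which gives $\pi_i=\pi_j$ in those battles as well. By connectedness, $\pi_i$ equals one number $\pi^B>0$ for all players.

Let $i\in B$. For each block $B'\ne B$, her battles against $B'$ make up the fraction $\pi^{B'}$ of her stake. Therefore $\pi^B=\sum_{B'\ne B}\pi^{B'}$. So every $\pi^B$ is half of $\sum_{B'}\pi^{B'}$, and there are exactly two blocks. If their degrees are equal, the network is balanced. Otherwise it is replicated if $\pi^B=1$ and two-tier if $\pi^B<1$. \qed

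\subsection{Proofs of Theorems~\ref{thm:effort} and \ref{thm:payoff}}

\begin{lem}
\label{lem:twotier}
A two-tier network with equal weights obeys the effort rule.
\end{lem}

\begin{proof}
Put $G(u)=\log f(g(u))$, so that $G'(u)=g'(u)/u\le1/u$. For $c\in\{L,H\}$ let $\bar x_c=X_c^*/d_c$ and $m_c=\bar w/C'(d_c\bar x_c)$. By Lemma~\ref{lem:reduced} and \eqref{eq:D},
\[
\bar x_c=(1-\pi)g(m_c)+\pi g(\sigma m_c),\qquad\sigma=S(\Delta),\qquad\Delta=G(\sigma m_L)-G(\sigma m_H).
\]
Put $F=1-\pi+\pi\sigma$. Mark the corresponding UE quantities with a tilde, so that
\[
\tilde m_c=\bar w/C'(d_cy_c),\qquad h(y_c)=\tilde F\tilde m_c,\qquad\tilde\Delta=\log f(y_L)-\log f(y_H).
\]
If $m_L<m_H$, then $d_L\bar x_L<d_H\bar x_H$, which contradicts convexity of $C$. So $m_L\ge m_H$ and $\Delta\ge0$. Likewise $\tilde\Delta\ge0$. Since $\sigma\ge e^{-\Delta}$ and $\Delta\le\log(m_L/m_H)$, we also have $\sigma m_L\ge m_H$.

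\emph{Convex $h$.} Jensen's inequality gives
\begin{equation}
\label{eq:J}
h(\bar x_c)\le Fm_c .
\end{equation}
Let $\gamma=g'(m_H)$. Then $g'\ge\gamma$ below $m_H$ and $g'\le\gamma$ above it. As $\sigma m_L\ge m_H$,
\[
G(Fm_L)-G(\sigma m_L)\le\gamma\log(F/\sigma).
\]
Put $z=g(\sigma m_H)$. Then $\bar x_H-z=(1-\pi)(g(m_H)-z)\ge\gamma(F-\sigma)m_H$, and $h(x)\le\sigma m_H+(x-z)/\gamma$ on $[z,\bar x_H]$. Therefore
\[
\log f(\bar x_H)-G(\sigma m_H)=\int_z^{\bar x_H}\frac{dx}{h(x)}\ge\gamma\log\Bigl(1+\frac{\bar x_H-z}{\gamma\sigma m_H}\Bigr)\ge\gamma\log(F/\sigma).
\]
The last two displays give
\begin{equation}
\label{eq:K}
\Delta\ge G(Fm_L)-\log f(\bar x_H).
\end{equation}

Suppose that $F>\tilde F$, so that $\Delta<\tilde\Delta$. Then $Fm_L>\tilde F\tilde m_L$. Indeed, this follows from \eqref{eq:J} if $\bar x_L>y_L$, and from $m_L\ge\tilde m_L$ otherwise. So $G(Fm_L)>\log f(y_L)$, and \eqref{eq:K} yields
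\[
\log\frac{f(\bar x_H)}{f(y_H)}>\tilde\Delta-\Delta>0 .
\]
Thus $\bar x_H>y_H$ and $m_H\le\tilde m_H$. Now $h'\ge1$, \eqref{eq:J} and $|(\log S)'|<1$ give
\[
\log\frac{f(\bar x_H)}{f(y_H)}\le\log\frac{h(\bar x_H)}{h(y_H)}\le\log\frac F{\tilde F}\le\log\frac\sigma{\tilde\sigma}\le\tilde\Delta-\Delta,
\]
a contradiction. Hence $F\le\tilde F$. By \eqref{eq:J}, $C'(d_c\bar x_c)h(\bar x_c)\le\bar w\tilde F=C'(d_cy_c)h(y_c)$, so $\bar x_c\le y_c$.

\emph{Concave $h$.} The bounds on $g'$ are reversed, and so are \eqref{eq:J} and \eqref{eq:K}. Suppose that $F<\tilde F$, so that $\Delta>\tilde\Delta$. Then $Fm_L<\tilde F\tilde m_L$, by the reversed \eqref{eq:J} if $\bar x_L<y_L$ and by $m_L\le\tilde m_L$ otherwise. The reversed \eqref{eq:K} gives $\log(f(y_H)/f(\bar x_H))>\Delta-\tilde\Delta>0$. Thus $m_H\ge\tilde m_H$, and
\[
\log\frac{f(y_H)}{f(\bar x_H)}\le\log\frac{h(y_H)}{h(\bar x_H)}\le\log\frac{\tilde F}F\le\log\frac{\tilde\sigma}\sigma\le\Delta-\tilde\Delta,
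\]
again a contradiction. Hence $F\ge\tilde F$, and $\bar x_c\ge y_c$.
\end{proof}

\paragraph{A base point for the counterexamples} Let the network be balanced, replicated or two-tier. Take $f(x)=x$ and the linear game $a_i^0=-\tau d_i$, with $\tau>0$ small. By Lemma~\ref{lem:reduced}, both regimes have the same probabilities and the same totals $X^0$. These totals depend only on degree. They are close to $\bar wd_i$, so they increase strictly with degree. By the linearization at $0$ and continuity, all efforts are positive, and in each regime the Jacobian of the equilibrium conditions and the matrix $\partial X/\partial a$ are invertible.

If the network is not balanced, let $w_+$ be the largest weight of a mixed battle. Call the mixed battles of weight $w_+$ \emph{top} battles, and let $z$ be the DE effort of an $L$-player in a top battle. For small $\tau$ the following statements hold.
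\begin{enumerate}[label=(Z\arabic*)]
\item Apart from the efforts of $L$-players in top battles, all DE efforts in mixed battles are below $z$. So are the DE efforts of players outside $L$ in all battles of weight at most $w_+$.
\item If $w_+>\bar w$, then $z$ exceeds every $y_i$. Unless the network is replicated with equal prizes, $z$ differs from every $y_i$.
\end{enumerate}
Statement (Z1) follows from Lemma~\ref{lem:reduced}(i). In the replicated case we use that a strictly lower marginal cost gives a strictly higher effort, by Proposition~\ref{prop:eqm}. In the two-tier case we use $\sigma e^{a_L^0}>e^{a_H^0}$. For (Z2), note that $z\to w_+$ and $y_i\to\bar w$ as $\tau\to0$. If $w_+=\bar w$, a replicated network has equal prizes, while in a two-tier network $y_H<\bar we^{a_H^0}<z<y_L$.

We now perturb the technology. Let $\eta$ be smooth and zero near $0$, and put
\[
h_\eps(x)=x+\eps\eta(x),\qquad f_\eps(x)=x\exp\int_0^x\Bigl(\frac1{h_\eps(u)}-\frac1u\Bigr)du,\qquad\chi(x)=-\int_0^x\frac{\eta(u)}{u^2}\,du .
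\]
Then $f_\eps/f_\eps'=h_\eps$, and $\chi$ is the derivative of $\log f_\eps$ at $\eps=0$. If $\eta$ is convex and $\eps\ge0$, then $h_\eps$ is convex and $h_\eps'\ge1$, so $f_\eps$ is a production function. The solutions of \eqref{eq:D} and \eqref{eq:U} are smooth in $(a,\eps)$ near $(a^0,0)$. Consider a path $a(\eps)$ with $a(0)=a^0$. Let dots denote derivatives at $\eps=0$, and put $\xi_i^t=\dot x_i^t/x_i^t$. Then $\log f_\eps(x_i^t)$ changes at rate $\xi_i^t+\chi(x_i^t)$, and \eqref{eq:D} gives
\begin{equation}
\label{eq:pert}
\xi_i^t=\dot a_i+x_i^t\chi'(x_i^t)+\frac{1-2p_i^t}{1-p_i^t}\cdot\frac{\dot p_i^t}{p_i^t}.
\end{equation}

\begin{lem}
\label{lem:fail}
Let the network be replicated or two-tier. If the weights are not all equal and some mixed battle has maximal weight, then the effort rule fails.
\end{lem}

\begin{proof}
Here $w_+>\bar w$. Choose $C$ with $C'=e^{-a_i^0}$ on a neighborhood of each $X_i^0$. Then $a=a^0$ for small $\eps$, and under DE the battles decouple. Choose $z_0<z$ above every base effort that is smaller than $z$. Let $\eta$ be convex, zero on $[0,z_0]$ and positive beyond $z_0$.

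By (Z2), the UE equilibrium does not change. Let $j\notin L$ take part in a top battle. By (Z1), only her top battles change. In a top battle put $k_i=(1-2p_i)/(1-p_i)<1$ and $Z=\sum_if_\eps(x_i)$. Since $\dot p_i/p_i=\xi_i+\chi(x_i)-\dot Z/Z$, equation \eqref{eq:pert} gives
\[
(1-k_i)\,\dot p_i/p_i=x_i\chi'(x_i)+\chi(x_i)-\dot Z/Z .
\]
The term $x_i\chi'(x_i)+\chi(x_i)$ is negative for $i\in L$ and zero otherwise. As $\sum_i\dot p_i=0$, we get $\dot Z<0$, and hence $\dot p_j>0$. Since $p_j<1/2$, we have $\xi_j=k_j\dot p_j/p_j>0$. Thus $X_j^*>X_j^u$ for small $\eps>0$, although $h_\eps$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effort}]
In case (a) the network is weight-symmetric, and the rule follows from \eqref{eq:jensen}. Case (b) follows from Lemma~\ref{lem:reduced}(ii), and case (c) from Lemma~\ref{lem:twotier}.

Conversely, a linear $h$ is both convex and concave. By Theorem~\ref{thm:neutral}, the network is therefore balanced, replicated or two-tier for every choice of category weights. In particular it is always proportional, so each category contains the same fraction of every player's battles. If all degrees are equal, this is (a). Otherwise there is a mixed battle. If there were two or more categories, we could give the category of that battle the strictly largest weight, contradicting Lemma~\ref{lem:fail}. So there is one category, and (b) or (c) holds.
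\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:payoff}]
Sufficiency, for both rules, follows from \eqref{eq:jensen} and Lemma~\ref{lem:reduced}(ii). Suppose the payoff rule holds. By Theorem~\ref{thm:neutral} the network is balanced, replicated or two-tier, so the base point above is available.

\emph{Step 1: steep marginal costs.} For small $\delta>0$, choose a cost function with
\[
\log C'(X)=-a_i^0+(X-X_i^0)/\delta
\]
on a small neighborhood of each $X_i^0$. In either regime, the equilibrium for small $\eps$ is that of the linear game $a$ which solves $X(a,\eps)-X^0+\delta(a-a^0)=0$. Therefore
\[
\dot a=-\Bigl(\frac{\partial X}{\partial a}+\delta I\Bigr)^{-1}\frac{\partial X}{\partial\eps},\qquad\dot X=-\delta\dot a,\qquad\dot\Pi_i=\dot R_i-e^{-a_i^0}\dot X_i .
\]
Payoffs in the two regimes agree at $\eps=0$, so the rule gives $\dot\Pi_i^*\ge\dot\Pi_i^u$ for convex $\eta$. The displayed expressions are continuous at $\delta=0$. Evaluate them there from now on. Then $\dot X=0$ in both regimes and $\dot R_i^*\ge\dot R_i^u$. Winnings sum to a constant, so $\dot R^*=\dot R^u$.

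This identity is linear in $\eta$. Every smooth $\eta$ with compact support in $(0,\infty)$ is a difference of two smooth convex functions that vanish near $0$. Taking $\eta=-x^2\chi'$, we conclude that $\dot R^*=\dot R^u$ for every smooth $\chi$ with compact support in $(0,\infty)$. The condition $\dot X=0$ means that
\begin{equation}
\label{eq:budget}
\dot y_i=0\quad\text{and}\quad\sum_{t\in\cT_i}x_i^t\xi_i^t=0\qquad\text{for all }i.
\end{equation}

\emph{Step 2: balanced networks.} UE efforts are equal and $\dot y=0$, so $\dot R^u=0$. Under DE all participants of $t$ exert the same effort $x^t$, which is proportional to $w_t$. By \eqref{eq:pert}, $\dot p_i^t$ is a positive multiple of $\dot a_i$ minus the mean of $\dot a$ over $\cN^t$. If $\dot a_i$ is maximal, then $\dot R_i^*=0$ forces all opponents of $i$ to have the same value. So $\dot a$ is constant and $\dot p=0$. By \eqref{eq:pert} and \eqref{eq:budget},
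\[
\sum_{t\in\cT_i}w_t\,x^t\chi'(x^t)=-W_i\dot a_i,
\]
which does not depend on $i$. Let $\chi'$ be nonzero at exactly one of the effort levels. It follows that all players have the same number of battles of the corresponding weight. The network is weight-symmetric.

\emph{Step 3: the other networks.} Suppose the network is two-tier, or replicated with unequal prizes. Choose $\chi$ equal to $1$ near $z$, and equal to $0$ near all other base effort levels of both regimes. By (Z2) and \eqref{eq:budget}, $\dot R^u=0$. We obtain a contradiction by showing that $\sum_{i\in L}\dot R_i^*>0$.

In the replicated case, $p_i^t=p_i$ does not depend on $t$. The $L$-players win each battle with the same total probability $\varrho\in(0,1)$. Hence
\[
\sum_{i\in L}\dot R_i^*=\sum_{i\in\cN}(\mathbf 1_{i\in L}-\varrho)\,p_i\sum_{t\in\cT_i}v^t\bigl(\xi_i^t+\chi(x_i^t)\bigr).
\]
Each player's efforts are proportional to the prizes, so the terms in $\xi$ vanish by \eqref{eq:budget}. By (Z1), what remains is $\varrho(1-\varrho)\sum_{t\text{ top}}v^t>0$.

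In the two-tier case, put $M_c=\sum_{i\in c}W_i\dot a_i$. The last term of \eqref{eq:pert} sums to zero over the participants of an unmixed battle. It takes the same value for the two participants of a mixed battle. Let $Q$ be the sum of these values over mixed battles, weighted by $w_t$. Then the sum of $w_t\xi_i^t$ over the players of tier $c$ is $(1-\pi)M_c$ for unmixed battles and $\pi M_c+Q$ for mixed battles. By \eqref{eq:budget},
\[
(1-\pi)M_c+\sigma(\pi M_c+Q)=0\qquad(c=L,H).
\]
So $M_L=M_H$, and the sums over mixed battles agree for the two tiers. Therefore
\[
\sum_{i\in L}\dot R_i^*=\sigma\sum_{t\text{ mixed}}w_t\bigl(\xi_L^t-\xi_H^t+\chi(x_L^t)-\chi(x_H^t)\bigr)=\sigma\sum_{t\text{ top}}w_t>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prizes}}

\emph{Sufficiency.} In case (a) the network is balanced for all prizes. In case (b), let $d$ be the common degree. All DE efforts are positive, and \eqref{eq:D} gives $x_i^t/x_j^t=\lambda_j/\lambda_i=X_j^*/X_i^*$. The uniform efforts $y_i=X_i^*/d$ therefore give $q_i^t=1-p_i^t$. Summing \eqref{eq:D} over $\cT_i$ shows that they satisfy \eqref{eq:U}.

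For necessity, assume that $X^*=X^u$ for all prizes.

\medskip\noindent
\emph{Step 1: all degrees are equal.} Fix a battle $t$ of size $n$ and a number $x>0$. Put $w_t=C'(x)h(x)$ and let all other prizes tend to zero. By \eqref{eq:D}, $C'(x_i^{t'})h(x_i^{t'})\le v^{t'}/4$ for every battle $t'$. So DE efforts are bounded, and those outside $t$ tend to zero. Pass to a convergent subsequence.

A participant of $t$ with the lowest effort has marginal winnings at least $v^tf'(x_i^t)/(2Z^t)$. Marginal costs are bounded, so $Z^t$ stays away from zero. If two participants had different limit efforts, the one with the larger effort would eventually have the larger total. This contradicts the last claim of Proposition~\ref{prop:eqm}. So all participants have the same positive limit effort, which equals $x$ by \eqref{eq:D}.

By neutrality, $y_i\to x/d_i$ for $i\in\cN^t$. Put $\psi(x)=h(x)/x\ge1$. In the limit, \eqref{eq:U} reads
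\begin{equation}
\label{eq:limit}
\frac{\psi(x/d_i)}{\psi(x)}=\frac{n^2}{n-1}\,q_i(1-q_i),\qquad q_i=\frac{f(x/d_i)}{\sum_{j\in\cN^t}f(x/d_j)} .
\end{equation}
Suppose that $\rho=d_i/d_j<1$ for two participants. Then $q_i>q_j$ and $q_i+q_j\le1$, so $q_i(1-q_i)\ge q_j(1-q_j)$. Hence $\psi(\rho x)\le\psi(x)$ for all $x$, and $\psi\le M:=\max_{[\rho,1]}\psi$ on $(0,1]$. For $x\le1$ it follows that
\[
\log\frac{q_i}{q_j}=\int_{x/d_j}^{x/d_i}\frac{du}{u\,\psi(u)}\ge\frac{\log(1/\rho)}M .
\]
So $q$ stays away from the uniform vector. The mean of the right side of \eqref{eq:limit} over $\cN^t$ is $\frac n{n-1}(1-|q|^2)$, which is thus at most $1-\beta$ for some $\beta>0$ and all $x\le1$. This gives $\inf_{(0,1]}\psi\le(1-\beta)\inf_{(0,1]}\psi$, contradicting $\psi\ge1$. By connectedness all degrees equal some $d$. Since there are at least two battles, $d\ge2$.

\medskip\noindent
\emph{Step 2: order one.} Fix $y>0$, a battle $t_0$ and a participant $i$ of $t_0$. If all weights equal $w=C'(dy)h(y)$, then all DE efforts equal $y$. Put
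\[
r=\frac1{h'(y)},\qquad\nu=\frac{d\,h(y)\,C''(dy)}{h'(y)\,C'(dy)}\ge0 .
\]
Let $\xi_j^t$ and $\omega^t$ be the rates of change of $\log h(x_j^t)$ and $\log w_t$. Then $\log h(X_j^*/d)$ changes at rate $b_j=(P\xi)_j$, and $\log\lambda_j$ at rate $\nu b_j$. So \eqref{eq:D} linearizes to $(A+\nu P)\xi=\omega$. This operator is positive definite, so the DE equilibrium is locally $C^1$ in the weights.

A common increase of all weights raises $X_i^*$ at a positive rate. We can therefore choose a $C^1$ function $w(\eps)$, with $w(0)=w$, such that the weights $w_t=w(\eps)\exp(\eps\mathbf 1_{t=t_0})$ keep $X_i^*=dy$. Along this path $\omega^t=\omega_0+\mathbf 1_{t=t_0}$ for a constant $\omega_0$. As $K\omega=0$, we have $\xi=\omega-\nu A^{-1}b$. Neutrality, \eqref{eq:D} and \eqref{eq:U} give, for every player $j$,
\begin{equation}
\label{eq:id}
\lambda_j\Bigl[\sum_{t\in\cT_j}h(x_j^t)-d\,h(X_j^*/d)\Bigr]=\sum_{t\in\cT_j}v^t\bigl[p_j^t(1-p_j^t)-q_j^t(1-q_j^t)\bigr].
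\end{equation}
At $\eps=0$ the left side has derivative zero. The right side has derivative
\[
w\sum_{t\in\cT_j}(K\xi-Kb)_j^t=-w\sum_{t\in\cT_j}(\nu\theta_t+\kappa_t)(b_j-\bar b^t).
\]
Multiplying by $b_j$ and summing over $j$ shows that $b$ is constant on every battle of size at least three. Hence $Kb=0$, and
\begin{equation}
\label{eq:b}
\xi=\omega-\nu b,\qquad(1+\nu)b_j=\omega_0+\mathbf 1_{j\in\cN^{t_0}}/d .
\end{equation}

So the participant set of a battle of size at least three is contained in $\cN^{t_0}$ or disjoint from it, and this holds for every $t_0$. Any battle that meets such a battle contains it, so it also has size at least three, and the two have the same participants. By connectedness, either (a) holds, or all battles are bilateral and $N\ge3$. In case (a), apply Proposition~\ref{prop:half}(ii) with each battle as its own category. It shows that $h$ is both convex and concave, so $f$ is Tullock.

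\medskip\noindent
\emph{Step 3: order two.} Let all battles be bilateral and $N\ge3$. By \eqref{eq:b}, the log-odds of $j$ against $k$ are $-\nu r(b_j-b_k)\eps+o(\eps)$ under DE and $r(b_j-b_k)\eps+o(\eps)$ under UE. The right side of \eqref{eq:id} is therefore
\[
\frac{wr^2\eps^2}4\,(1-\nu^2)\sum_{t:\,\cN^t=\{j,k\}}(b_j-b_k)^2+o(\eps^2),
\]
where the sum runs over all battles of $j$. By \eqref{eq:D}, a player's efforts in battles other than $t_0$ differ from one another by $O(\eps^2)$. As $h$ is $C^1$, replacing them by their mean changes the left side of \eqref{eq:id} by $o(\eps^2)$.

Take a player $j\notin\cN^{t_0}$ who fights a member of $\cN^{t_0}$. For her the left side is $o(\eps^2)$, and the sum of squares is positive by \eqref{eq:b}. Hence $\nu=1$, and the right side is $o(\eps^2)$ for every player.

Now consider player $i$, and write $x_i^{t_0}=y+(d-1)\delta$. Her other efforts have mean $y-\delta$, and $\delta$ has a positive derivative in $\eps$ by \eqref{eq:b}. Thus
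\[
h\bigl(y+(d-1)\delta\bigr)+(d-1)h(y-\delta)-d\,h(y)=o(\delta^2)\qquad\text{for every }y>0 .
\]
We finish with Schwarz's classical argument for generalized second derivatives. For $\beta>0$, the same difference applied to $\pm h(x)+\beta x^2$ equals $\beta d(d-1)\delta^2+o(\delta^2)$, which is positive for small $\delta\ne0$. So neither function has an interior local maximum after any affine function is subtracted, and both are convex. Letting $\beta\downarrow0$ shows that $h$ is affine. As $h(0)=0$, the technology is Tullock. The equation $\nu=1$ now reads $XC''(X)=C'(X)$ for all $X>0$. Hence $C'(X)=cX$, and (b) holds. \qed

\end{document}
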